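\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DET}{\mathrm{DET}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\cdel}{c_{\mathrm{Del}}}
\newcommand{\preview}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\medskip}

\title{Randomized Delegation with Costly Inspection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In delegated choice with inspection cost (DCIC), a principal chooses among $n$ alternatives on the advice of an agent whose preferences she does not know and whose claims she can check only at a cost. Hajiaghayi, Krysta, Mahdavi, and Shin (2025) gave a $3$-approximation to the best \emph{deterministic} mechanism when delegation is costless, and left randomized mechanisms as a major open problem.

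We solve the unrestricted problem in this setting up to a constant factor. We give a polynomial-time $(7+\varepsilon)$-approximation to the best randomized mechanism. It inspects at most one alternative. It posts a random price for each alternative, charged in probability of selecting the agent's favorite, and offers rebates that are paid only when an inspection confirms the agent's claim. Each price distribution comes from a linear program for a single alternative, and the programs are linked by one number.

Randomization is necessary: the worst-case ratio between the randomized and deterministic optima is $\Theta(\sqrt n)$. The gain can be polynomial even when an inspection costs more than any alternative is worth. On a natural family with a fixed cost-to-value ratio $c\ge1$, it is $\Theta(n^{1/(\lfloor c\rfloor+1)})$. For arbitrary monotone inspection costs the worst-case gap is still $\Theta(\sqrt n)$, and our mechanism is an $O(\log n)$-approximation.
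\end{abstract}

\section{Introduction}

Organizations often rely on advisers who know more than they do and who want something different. The theory of delegation \citep{Hol80,AV10} asks how a principal who cannot use payments should structure such a relationship. In the delegated choice problem, an agent observes the values of $n$ alternatives and proposes one. \citet{KK18} showed that a threshold rule secures half of the first-best value, provided that the agent cannot lie about the value of his proposal.

\citet{HKMS25} removed this proviso. In their model, \emph{delegated choice with inspection cost} (DCIC), the agent may say anything, and the principal learns the value $X_i$ of alternative $i$ only by paying $c_i$. She knows the distribution of each $X_i$, and she is evaluated against the worst agent preferences. The first-best value is now out of reach, so the benchmark is the optimal mechanism. Their main theorem says that, with costless delegation, one of two simple rules is a $3$-approximation: select the alternative of highest mean, or take a single proposal and inspect it.

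That theorem concerns deterministic mechanisms, and its authors list the randomized case as a major open problem. The restriction matters because random audits are the standard response to expensive verification \citep{Tow79,BS87}. It is also hard to remove. Against a deterministic mechanism only the agent's ranking of the outcomes matters. Against lotteries his cardinal utilities matter too, and the principal faces a screening problem with $2n$ dimensions of private information.

We show that the restriction costs a factor of $\Theta(\sqrt n)$ in the worst case, and we give a simple mechanism that is within a constant factor of all randomized mechanisms. The benchmark may inspect many alternatives adaptively and may talk to the agent over several rounds.

Conceptually, our results connect delegation without money to posted pricing. The chance of getting his favorite alternative is a currency that every agent values, whatever his preferences. Inspection lets the principal make a payment in this currency depend on the truth. She can then buy a small change in the agent's behavior with a small probability of inspection, which a deterministic mechanism cannot do.

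Section~\ref{sec:overview} describes the results, the techniques, and related work. Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the main proofs. Two propositions are proved in the appendix.

\section{Our results and techniques}\label{sec:overview}

Let $\OPT$ and $\DET$ be the best worst-case utilities of randomized and of deterministic mechanisms. Write
\[
\mu_i=\E[X_i],\qquad \mu=\max_i\mu_i,\qquad B=\E\big[\max_i (X_i-c_i)^+\big].
\]
Unless we say otherwise, inspection costs are additive and delegation is costless.

\subsection{First attempt: deterministic mechanisms}

The deterministic analysis rests on the bound $\DET\le B+\mu$. One might hope that it holds for $\OPT$ up to a constant. It does not. Let each $X_i$ be $1$ with probability $1/n$ and $0$ otherwise, and let every inspection cost $1$. Then $B=0$ and $\DET=1/n$, but $\OPT\ge 1/(16\sqrt n)$ (Proposition~\ref{prop:example}). A valid bound is obtained by replacing the largest mean with twice the Euclidean norm of the means.

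\preview{Theorem~\ref{thm:gap} (in part)}{Every instance satisfies $\OPT\le B+2(\sum_i\mu_i^2)^{1/2}$. The worst-case ratio $\OPT/\DET$ with $n$ alternatives lies between $\sqrt n/16$ and $2\sqrt n+2$.}

In the proof, the agent's utility for each alternative is drawn from the stationary law of a Markov chain. One step of the chain leaves his expected utility unchanged. His incentive constraints then give a lower bound on what the principal spends on inspection.

\subsection{Costless delegation}

Our main result competes with $\OPT$ on every instance.

\preview{Theorem~\ref{thm:main} (informal)}{There is a polynomial-time $(7+\varepsilon)$-approximation to the optimal randomized mechanism that inspects at most one alternative.}

For each alternative we define an index $\rho_i(\lambda)$. It is the worst-case profit from selling that alternative alone, with a random price and an inspected rebate, when each sale has an opportunity cost $\lambda$. Let $\Lambda$ solve $\sum_i\rho_i(\Lambda)=\Lambda$. We prove that
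\[
\max\{\Lambda/2,\ \mu\}\ \le\ \OPT\ \le\ 3\Lambda+(1+\varepsilon)\mu .
\]
When inspection is free, $\rho_i(\lambda)=\E[(X_i-\lambda)^+]$ and $\Lambda$ is a familiar prophet inequality threshold.

The lower bound comes from posting all the prices together. The upper bound is the main step. The minimax theorem gives, for each alternative, a distribution of agent utilities against which no price and rebate does well. We draw the agent's utilities independently from these distributions. We then use convex conjugates to write the behavior of an \emph{arbitrary} mechanism on one alternative as a mixture of prices and rebates. Some of these rebates may be negative. We show that raising the opportunity cost from $\lambda$ to $2\lambda+\mu$ absorbs their benefit.

\subsection{Combinatorial costs and costly delegation}

Theorem~\ref{thm:gap} holds when the cost of inspecting a set is any monotone function of the set. In that setting our mechanism is an $O(\log n)$-approximation (Theorem~\ref{thm:monotone}). With additive costs, a constant factor also survives the small delegation fees considered by \citet{HKMS25} (Corollary~\ref{cor:fee}). We do not treat arbitrary fees.

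\subsection{Related Works}

The closest work is \citet{HKMS25}, whose model we use and whose bounds we recall in Theorem~\ref{thm:det}. Without the agent, the model is Pandora's box with nonobligatory inspection \citep{Dov18}, which is NP-hard and has a PTAS \citep{FLL23,BC23}. \citet{KPT24} approximate the best deterministic menu in a delegation model without verification.

Lotteries have been studied when proposals are verifiable for free. \citet{BD20} show that they help on some single-choice instances but do not improve the worst-case factor $1/2$. \citet{ABHM26} give limits on randomized acceptance under downward-closed constraints. \citet{GS23} find regret-minimizing lotteries that sometimes favor the agent in order to reward disclosure. \citet{CDK13} show that randomization helps when the agent's recommendation is cheap talk.

Costly verification goes back to \citet{Tow79}, and \citet{BS87} study random audits in which verified honesty is rewarded with money. Without transfers, \citet{BDL14} characterize optimal allocation among several agents, and \citet{HL26} extend this to items of different qualities. \citet{GR04} study a listener who checks one randomly chosen aspect of a claim. In these models the principal knows which outcomes each agent prefers.

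We borrow several ideas. Trading probability shares in the absence of money goes back to \citet{HZ79}. Lemma~\ref{lem:mechanism} adapts the threshold argument for prophet inequalities \citep{SC84} and its use in unit-demand pricing \citep{CHMS10}. The reduction to single-alternative programs is in the spirit of \citet{Ala14}. Our upper bounds weight incentive constraints as in the duality framework of \citet{CDW16}, and \citet{Car17} used a stationary Markov chain to build a worst-case type distribution in screening.

\section{Problem Setup}\label{sec:model}

\subsection{Delegated Choice with Inspection Cost}

The principal's utilities $X_1,\dots,X_n\ge0$ are independent, with known finite supports. We assume $\mu>0$, and for computation we assume that all data are explicit rationals. The agent's utility vector $Y\in\R_{\ge0}^n$ is independent of $X$, and its distribution is unknown to the principal. The agent observes $X$ and $Y$.

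An \emph{inspection policy} adaptively inspects a set $I\subseteq[n]$, learning $X_i$ for each $i\in I$. It then selects one alternative, inspected or not, or selects nothing. Selecting $i$ gives $X_i$ to the principal and $Y_i$ to the agent, and selecting nothing gives both zero. The principal also pays $\sum_{i\in I}c_i$, where $c_i\ge0$. With \emph{monotone costs} she instead pays $c(I)$, for a monotone set function with $c(\emptyset)=0$, and we put $c_i=c(\{i\})$. The delegation fee $\cdel$ is zero except in Corollary~\ref{cor:fee}.

\subsection{Randomized Mechanisms}

\begin{definition}[Randomized mechanism]
A mechanism $M$ maps each signal to a lottery over inspection policies. The agent sends a signal that maximizes his expected utility, breaking ties in favor of the principal. A policy is then drawn from the lottery and run. The mechanism is \emph{deterministic} if every lottery is a point mass.
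\end{definition}

The tie-breaking rule is that of \citet{HKMS25}. There are finitely many policies, and we take the set of available lotteries to be closed, so that best responses exist. Remaining ties are broken lexicographically, which makes the response measurable. The definition covers finite interactive protocols and coins announced before the agent speaks, because a signal can be a contingent plan.

Let $\Val(M,y)$ be the principal's expected utility when $Y=y$. Her utility under any distribution of $Y$ is an average of these numbers, so her worst-case utility is
\[
\Val(M)=\inf_{y\in\R^n_{\ge0}}\Val(M,y).
\]
We let $\OPT=\sup_M\Val(M)$, and define $\DET$ likewise over deterministic mechanisms. A mechanism is an $\alpha$-approximation if $\alpha\Val(M)\ge\OPT$.

\begin{theorem}[\citealp{HKMS25}]\label{thm:det}
For monotone costs, $\max\{\mu,B/2\}\le\DET\le\mu+B$. The utility $B/2$ is guaranteed by inspecting a single proposal and applying a threshold.
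\end{theorem}

The proof of our main theorem does not use this result.

\section{Main Results}\label{sec:main}

We first describe the mechanism and then prove the matching upper bound. The gap and the extensions follow.

\subsection{Warm-up: prices without money}

Fix an integer $m\ge1$. Prices will be multiples of $1/m$.

\begin{definition}[Offer and index]
An \emph{offer} for alternative $i$ is a random pair $(z_i,t_i)$, independent of $X$. It consists of a list price $z_i\in\{0,\dots,m\}$ and a net price function $t_i:\operatorname{supp}(X_i)\to\{0,\dots,z_i\}$. Its \emph{profit} is
\[
g_i=X_i-c_i\,\frac{z_i-t_i(X_i)}{m}.
\]
For $\lambda\ge0$, the \emph{index} of $i$ is
\begin{equation}\label{eq:index}
\rho_i(\lambda)=\max_{\text{offers}}\ \min_{k\in\{0,\dots,m-1\}}\ \E\big[(g_i-\lambda)\,\one\{t_i(X_i)\le k\}\big].
\end{equation}
\end{definition}

We have $0\le\rho_i(\lambda)\le\mu_i$, where the lower bound comes from the offer $z_i=t_i=m$. The index is nonincreasing and $1$-Lipschitz in $\lambda$. Hence there is a unique $\Lambda\in[0,n\mu]$ with $\sum_i\rho_i(\Lambda)=\Lambda$.

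The index is the value of a linear program. It maximizes $\rho$ over $a_z\ge0$ and $b_{z,x,t}\ge0$, subject to $\sum_z a_z=1$, to $\sum_{t\le z}b_{z,x,t}=a_z$ for all $z,x$, and to
\[
\sum_{z,x}\ \sum_{t\le\min\{z,k\}}\Pr[X_i=x]\;b_{z,x,t}\Big(x-\lambda-c_i\frac{z-t}{m}\Big)\ge\rho
\qquad(k=0,\dots,m-1).
\]
Every offer gives a feasible point with $b_{z,x,t}=\Pr[z_i=z,\ t_i(x)=t]$. Conversely, given a feasible point, draw $z_i=z$ with probability $a_z$, and then for each $x$ draw $t_i(x)=t$ with probability $b_{z,x,t}/a_z$.

\begin{definition}[Posted-price mechanism with inspection, PPMI]
The principal draws the $n$ offers independently and announces them. The agent names a favorite $f\in[n]$. He then either passes, or proposes an alternative $i$ with a claimed value $\hat x\in\operatorname{supp}(X_i)$. If he passes, the principal selects $f$ with probability $1/2$ and nothing otherwise. If he proposes $(i,\hat x)$, she runs the following lottery.
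\begin{center}
\begin{tabular}{ll}
\toprule
Probability & Action\\
\midrule
$1/2$ & select $i$ without inspection\\
$(m-z_i)/(2m)$ & select $f$ without inspection\\
$(z_i-t_i(\hat x))/(2m)$ & inspect $i$; select $f$ if $X_i=\hat x$, and nothing otherwise\\
$t_i(\hat x)/(2m)$ & select nothing\\
\bottomrule
\end{tabular}
\end{center}
\end{definition}

The third row is the rebate. Only a truthful agent collects it, and it is the only source of inspection cost.

\begin{lemma}\label{lem:mechanism}
For $\lambda\ge0$, the PPMI whose offers attain \eqref{eq:index} has
$\Val\ge\frac12\min\{\lambda,\sum_i\rho_i(\lambda)\}$.
\end{lemma}

\begin{proof}
Fix $y$. Since ties favor the principal, it suffices to analyze one best response. By scaling we may assume $\max_i y_i=1$. (If $y=0$, every strategy is a best response, and we use the one for $y=(1,\dots,1)$.)

It is optimal to name $f$ with $y_f=1$. Passing then gives the agent $1/2$. A truthful proposal of $i$ gives him
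\[
\frac12+\frac12\Big(y_i-\frac{t_i(X_i)}m\Big).
\]
A false claim gives the same expression with $z_i$ in place of $t_i(X_i)$, which is no better. Call $i$ a \emph{candidate} if $t_i(X_i)\le\min\{m-1,my_i\}$. The surplus $y_i-t_i(X_i)/m$ is nonnegative for candidates and nonpositive for all other alternatives. So it is a best response to propose truthfully the candidate of largest surplus, with ties going to the lowest label, and to pass if there is no candidate.

Let $E_i$ be the event that $i$ is proposed, and let $P$ be the probability of a pass. Condition on the values and offers of all alternatives other than $i$. Then $E_i=\{t_i(X_i)\le k\}$ for some fixed $k\in\{-1,0,\dots,m-1\}$, and $k\ge0$ whenever no other alternative is a candidate. By independence and \eqref{eq:index},
\[
\E[(g_i-\lambda)\one_{E_i}]\ \ge\ \rho_i(\lambda)\Pr[k\ge0]\ \ge\ \rho_i(\lambda)\,P.
\]
Ignore the nonnegative utility that the principal gets from selecting $f$. A truthful proposal of $i$ then earns her $g_i/2$. Summing over $i$ gives
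\[
2\Val(M,y)\ \ge\ \sum_i\E[g_i\one_{E_i}]\ \ge\ (1-P)\lambda+P\sum_i\rho_i(\lambda).\qedhere
\]
\end{proof}

\subsection{$(7+\varepsilon)$-approximation in the costless delegation setting}

Fix an arbitrary mechanism. Under the best response of an agent who sees $(Y,X)=(y,x)$, let $p_i(y,x)$ be the probability that $i$ is selected. Let $q_J(y,x)$ be the probability that some alternative in $J\subseteq[n]$ is inspected. The agent's utility is $U(y,x)=\sum_i y_ip_i(y,x)$. The next lemma is the only fact about incentives that we need.

\begin{lemma}\label{lem:deviation}
If $y,y'\in[0,1]^n$ and $x,x'$ agree outside $J$, then
\[
U(y',x')\ \ge\ U(y,x)+\sum_i p_i(y,x)(y_i'-y_i)-q_J(y,x).
\]
\end{lemma}

\begin{proof}
Let type $(y',x')$ send the signal of type $(y,x)$. Draw a policy and run it on both $x$ and $x'$. Measured by $y'$, the run on $x$ has expected utility $\sum_iy_i'p_i(y,x)$. The two runs agree unless the run on $x$ inspects an alternative in $J$. In that event their utilities differ by at most $1$.
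\end{proof}

We next choose the agent. The following definition describes a distribution of his utility against which no real list price $v$, with any net prices $w\le v$, earns more than $r$.

\begin{definition}[Hard distribution]\label{def:hard}
Let $Y_i\in[0,1]$ be atomless, with $F(w)=\Pr[Y_i\ge w]$ for $w\in\R$. Put
\[
h_v(x)=\sup_{w\le v}\ \big(x-\lambda-c_i(v-w)\big)F(w).
\]
We call $Y_i$ \emph{$(\lambda,r)$-hard} if $\E[h_v(X_i)]\le r$ for every $v\in\R$.
\end{definition}

Taking $w=v$ shows that
\begin{equation}\label{eq:hlower}
h_v(x)\ge(x-\lambda)F(v).
\end{equation}
If $c_i=0$, then $h_1(x)=(x-\lambda)^+$, so hardness implies $\E[(X_i-\lambda)^+]\le r$.

\begin{proposition}\label{prop:hard}
Let $m=N^2$ for a positive integer $N$. For every $i$ and $\lambda\ge0$, there is a $(\lambda,r_i)$-hard variable $Y_i$ with $r_i=\rho_i(\lambda)+3\mu_i/N$.
\end{proposition}

The proof applies the minimax theorem to \eqref{eq:index} and smooths the result; see Appendix~\ref{app:hard}. The key lemma shows that a distribution that is hard for offers is hard for all mechanisms, at a higher opportunity cost.

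\begin{lemma}\label{lem:single}
Let $Y_1,\dots,Y_n\in[0,1]$ be independent of each other and of $X$. If $Y_i$ is $(\lambda,r)$-hard with $\lambda\ge 0$, then every mechanism satisfies
\[
\E\big[(X_i-2\lambda-\mu)\,p_i(Y,X)-c_i\,q_{\{i\}}(Y,X)\big]\le r .
\]
\end{lemma}

\begin{proof}
If $c_i=0$, the left side is at most $\E[(X_i-\lambda)^+]\le r$. So assume $c=c_i>0$, and put $s=\lambda+\mu$.

For scalars $y\in[0,1]$ and $x\in\operatorname{supp}(X_i)$, fix coordinate $i$ at $(y,x)$ and average $U$, $p_i$, and $q_{\{i\}}$ over the other coordinates. Call the results $u(y,x)$, $p(y,x)$, and $q(y,x)$. Lemma~\ref{lem:deviation}, with $J=\emptyset$ and with $J=\{i\}$, gives
\begin{align}
u(y',x)&\ge u(y,x)+p(y,x)(y'-y),\label{eq:ic1}\\
u(y',x')&\ge u(y,x)+p(y,x)(y'-y)-q(y,x)\label{eq:ic2}
\end{align}
for all $y,y',x,x'$.

\emph{Step 1: extracting prices.} For $a\in\R$ define
\[
T_x(a)=\sup_{y\in[0,1]}\big(ay-u(y,x)\big),\qquad T(a)=\max_xT_x(a),\qquad D_x(a)=T(a)-T_x(a)\ge0 .
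\]
The functions $T_x$ and $T$ are convex and Lipschitz. Let $w_x(a)$ and $v_0(a)$ be their right derivatives, which are nondecreasing and right-continuous. They play the roles of the net price and the list price of the $a$-th unit of selection probability.

By \eqref{eq:ic1}, $y$ attains the supremum defining $T_x(a)$ at $a=p(y,x)$. So $y$ is a subgradient of $T_x$ at that point. Hence $w_x(a)\le y$ for $a<p(y,x)$, and $w_x(a)\ge y$ for $a\ge p(y,x)$. Since $Y_i$ is atomless,
\begin{equation}\label{eq:tail}
\Pr[p(Y_i,x)>a]=F(w_x(a)).
\end{equation}
Also, writing $p=p(y,x)$, inequality \eqref{eq:ic2} reads $q(y,x)\ge py'-u(y',x')-T_x(p)$. Taking the supremum over $y'$ and $x'$ gives
\begin{equation}\label{eq:audit}
q(y,x)\ge D_x(p(y,x)).
\end{equation}

\emph{Step 2: shifting the list prices.} Let $v(a)=v_0(a)+s/c$, and let $\beta(y)$ be the length of the interval $\{a\in[0,1]:v(a)\le y\}$. For $a\in[0,1)$, right-continuity shows that $v(a)<y$ implies $\beta(y)>a$, and monotonicity shows that $\beta(y)>a$ implies $v(a)\le y$. Thus $\Pr[\beta(Y_i)>a]=F(v(a))$. Using \eqref{eq:audit}, $D_x\ge0$, and \eqref{eq:tail},
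\begin{align*}
\E[q(Y_i,x)]&\ge\E\big[D_x(p(Y_i,x))-D_x(\beta(Y_i))\big]\\
&=\int_0^1\big(v_0(a)-w_x(a)\big)\big(F(w_x(a))-F(v(a))\big)\,da .
\end{align*}
Equation \eqref{eq:tail} also gives $\E[p(Y_i,x)]=\int_0^1F(w_x(a))\,da$. Substituting $cv_0=cv-s$, we obtain
\begin{equation}\label{eq:integral}
\E\big[(x-\lambda-s)\,p(Y_i,x)-c\,q(Y_i,x)\big]\le\int_0^1\Gamma\big(x,v(a),w_x(a)\big)\,da,
\end{equation}
where
\begin{align}
\Gamma(x,v,w)&=(x-\lambda)F(w)-c(v-w)\big(F(w)-F(v)\big)-sF(v)\label{eq:G1}\\
&=\big(x-\lambda-c(v-w)\big)\big(F(w)-F(v)\big)+(x-\lambda-s)F(v).\label{eq:G2}
\end{align}

\emph{Step 3: bounding each unit.} We claim that for all real $v$ and $w$, including $w>v$,
\begin{equation}\label{eq:pointwise}
\Gamma(x,v,w)\le h_v(x)+\big(|x-\lambda|-s\big)F(v).
\end{equation}
Suppose first that $x\le\lambda$. Since $F$ is nonincreasing, $(v-w)(F(w)-F(v))\ge0$. So \eqref{eq:G1} gives $\Gamma\le-sF(v)$, while \eqref{eq:hlower} gives $h_v(x)+|x-\lambda|F(v)\ge0$.

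Now suppose that $x>\lambda$, so that $h_v(x)\ge0$. It suffices to show that the first product in \eqref{eq:G2} is at most $h_v(x)$. If $w\ge v$, its first factor is positive and its second is nonpositive. If $w<v$, its second factor lies in $[0,F(w)]$, so the product is at most
\[
\max\big\{0,\ (x-\lambda-c(v-w))F(w)\big\}\le h_v(x).
\]
This proves \eqref{eq:pointwise}.

Finally, $v(a)$ does not depend on $x$, and $\E|X_i-\lambda|\le\mu+\lambda=s$. Averaging \eqref{eq:integral} over $x\sim X_i$ therefore gives the upper bound $\int_0^1\E[h_{v(a)}(X_i)]\,da\le r$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $m=N^2$, then $\OPT\le3\Lambda+\mu+3n\mu/N$.
\end{lemma}

\begin{proof}
Draw the $Y_i$ independently from Proposition~\ref{prop:hard} with $\lambda=\Lambda$. For any mechanism $M$, Lemma~\ref{lem:single} and $\sum_ip_i\le1$ give
\[
\Val(M)\le\E[\Val(M,Y)]=\sum_i\E\big[X_ip_i-c_iq_{\{i\}}\big]\le2\Lambda+\mu+\sum_ir_i .
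\]
By the definition of $\Lambda$, we have $\sum_ir_i\le\Lambda+3n\mu/N$.
\end{proof}

\begin{theorem}\label{thm:main}
Consider DCIC with additive inspection costs and costless delegation. For every $\varepsilon\in(0,1]$, one can compute a $(7+\varepsilon)$-approximation to the optimal randomized mechanism in time polynomial in the input size and $1/\varepsilon$. The mechanism inspects at most one alternative.
\end{theorem}

\begin{proof}
Let $N=\lceil6n/\varepsilon\rceil$ and $m=N^2$. Bisection on $[0,n\mu]$ finds $\lambda\ge0$ with $\Lambda-\varepsilon\mu/6\le\lambda\le\Lambda$. It takes $O(\log(6n/\varepsilon))$ rounds, each of which solves $n$ linear programs of polynomial size. By monotonicity, $\sum_i\rho_i(\lambda)\ge\Lambda\ge\lambda$, so the PPMI of Lemma~\ref{lem:mechanism} guarantees $\lambda/2$.

Run this PPMI if $\lambda/2\ge\mu$. Otherwise select an alternative of mean $\mu$ without inspection. The resulting mechanism guarantees $A=\max\{\lambda/2,\mu\}$, and Lemma~\ref{lem:upper} gives
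\[
\OPT\le3\Lambda+\mu+\varepsilon\mu/2\le3\lambda+(1+\varepsilon)\mu\le(7+\varepsilon)A.\qedhere
\]
\end{proof}

\subsection{The gap between randomized and deterministic mechanisms}

We now prove a second upper bound, which is valid for all monotone costs.

\begin{lemma}\label{lem:stationary}
Let the triples $(X_i,Y_i,Y_i')$ be independent across $i$. Suppose that $Y_i\in[0,1]$ is independent of $X_i$, and that $Y_i'$ has the same law as $Y_i$. Define
\[
\psi_i=X_i-c_i\,\E[Y_i'-Y_i\mid X_i,Y_i].
\]
Then, for monotone costs, $\OPT\le\E[\max_i\psi_i^+]$.
\end{lemma}

\begin{proof}
Fix a mechanism $M$. Let $I$ be the set it inspects at type $(Y,X)$, and write $p_i=p_i(Y,X)$. Let $X'$ be a copy of $X$ that is independent of everything else. For any $J\subseteq[n]$, replacing $(Y_i,X_i)$ by $(Y_i',X_i')$ for all $i\in J$ preserves the law of the type. So it preserves the expectation of $U$, and Lemma~\ref{lem:deviation} yields
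\[
\sum_{i\in J}\E[p_i\,(Y_i'-Y_i)]\le\Pr[I\cap J\ne\emptyset].
\]
Take $J=\{i:c_i>\theta\}$ and integrate over $\theta>0$. With $\max\emptyset=0$, this gives
\[
\sum_ic_i\,\E[p_i\,(Y_i'-Y_i)]\le\E\big[\max_{i\in I}c_i\big]\le\E[c(I)].
\]
Conditioning on $(Y,X)$, we get $\Val(M)\le\E[\sum_ip_iX_i-c(I)]\le\E[\sum_ip_i\psi_i]\le\E[\max_i\psi_i^+]$.
\end{proof}

\begin{lemma}\label{lem:norm}
For monotone costs and every integer $\ell\ge1$,
\[
\OPT\le\E\Big[\max_i\Big(X_i-\frac{c_i}{\ell}\Big)^+\Big]+2\Big(\sum_i\mu_i^{\ell+1}\Big)^{1/(\ell+1)} .
\]
\end{lemma}

\begin{proof}
Let $\nu=(\sum_i\mu_i^{\ell+1})^{1/(\ell+1)}$ and $b_i=c_i/\ell$. We construct variables for Lemma~\ref{lem:stationary} such that
\begin{equation}\label{eq:virtual}
\psi_i\le(X_i-b_i)^++\nu+X_i\one\{Y_i=1\},\qquad\Pr[Y_i=1]\le(\mu_i/\nu)^\ell .
\end{equation}
This suffices, because then $\sum_i\E[X_i\one\{Y_i=1\}]\le\sum_i\mu_i^{\ell+1}/\nu^\ell=\nu$.

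If $b_i\le\nu$, take $Y_i=Y_i'=0$. Otherwise consider the Markov chain on $\{0,\dots,\ell\}$ with step
\[
j'=j+\xi\,\one\{j<\ell\}-\eta\,\one\{j>0\}.
\]
Given $X_i$, the bits $\xi$ and $\eta$ are independent, with means $\min\{X_i,b_i\}/b_i$ and $\nu/b_i$. Their unconditional means $\alpha$ and $\delta$ satisfy $\alpha\le\mu_i/b_i\le\delta<1$. This is a birth-and-death chain, and detailed balance gives a stationary law $\pi$ with
\[
\pi_\ell=\pi_0\,\frac{\alpha\,\big(\alpha(1-\delta)\big)^{\ell-1}}{\delta\,\big(\delta(1-\alpha)\big)^{\ell-1}}\le\Big(\frac\alpha\delta\Big)^\ell\le\Big(\frac{\mu_i}\nu\Big)^\ell .
\]
Draw $j\sim\pi$ independently of $(X_i,\xi,\eta)$, and put $Y_i=j/\ell$ and $Y_i'=j'/\ell$. Then
\[
\psi_i=X_i-\min\{X_i,b_i\}\one\{j<\ell\}+\nu\,\one\{j>0\},
\]
which gives \eqref{eq:virtual}.
\end{proof}

The exponent in this bound is tight for every $\ell$, as the following proposition shows. Its proof is in Appendix~\ref{app:example}.

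\begin{proposition}\label{prop:example}
Let each $X_i$ be $1$ with probability $1/n$ and $0$ otherwise, and let $c_i=c\ge1$ for all $i$. With $k=\lfloor c\rfloor+1$, we have $\DET=1/n$ and
\[
\frac{1-c/k}{8}\;n^{1/k}\ \le\ \frac{\OPT}{\DET}\ \le\ 2\,n^{1/k}.
\]
\end{proposition}

\begin{theorem}\label{thm:gap}
With monotone costs and costless delegation, every instance satisfies
\[
\OPT\le B+2\Big(\sum_i\mu_i^2\Big)^{1/2}\le(2\sqrt n+2)\,\DET .
\]
For every $n$, some instance with identical alternatives and additive costs has $\OPT\ge\frac{\sqrt n}{16}\DET>0$.
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{lem:norm} with $\ell=1$. The second follows from $B\le2\DET$ and $\mu_i\le\DET$ (Theorem~\ref{thm:det}). The last claim is Proposition~\ref{prop:example} with $c=1$.
\end{proof}

\subsection{Combinatorial costs and costly delegation}

The mechanism of Theorem~\ref{thm:main} inspects at most once, so its utility depends only on the singleton costs $c_i$. The benchmark, however, may gain from inspecting in bulk. We show that this gain is at most logarithmic.

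We use a theorem of \citet{Str65}: if bounded random variables $W$ and $Z$ satisfy $\E[(W-v)^+]\le\E[(Z-v)^+]$ for all real $v$, then they have a coupling in which $\E[Z\mid W]\ge W$.

\begin{theorem}\label{thm:monotone}
With monotone costs and costless delegation, the mechanism of Theorem~\ref{thm:main} is an $O(\log n)$-approximation to the optimal randomized mechanism, for $n\ge2$.
\end{theorem}

\begin{proof}
Let $L=1+\ln n$. Take the $(\Lambda,r_i)$-hard variables $Y_i$ of Proposition~\ref{prop:hard}, and put $R_i=Lr_i+\mu_i/n$. We construct $Y_i'$ for Lemma~\ref{lem:stationary} such that
\begin{equation}\label{eq:excess}
\E\big[(\psi_i-(L+1)\Lambda)^+\big]\le R_i .
\end{equation}
If $c_i=0$, take $Y_i'=Y_i$. Then $\psi_i=X_i$, and $\E[(X_i-\Lambda)^+]\le r_i$ gives \eqref{eq:excess}.

Let $c=c_i>0$ and $G(v)=c\,\E[(Y_i-v)^+]$. For $x>\Lambda$ and $0\le d<x-\Lambda$, Definition~\ref{def:hard} gives $F(v-d/c)\le h_v(x)/(x-\Lambda-d)$. Integrate over $d$, using $F\le1$ instead on the last $1/n$ fraction of the range. This bounds $G(v-(x-\Lambda)/c)-G(v)$ by $h_v(x)\ln n+x/n$. In particular,
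\[
G\Big(v-\frac{x-\Lambda}c\Big)-G(v)\le L\big(h_v(x)+\Lambda F(v)\big)+\frac xn .
\]
The last inequality also holds for $x\le\Lambda$, since then its left side is nonpositive and, by \eqref{eq:hlower}, its right side is nonnegative. Taking expectations and using that $F$ is nonincreasing,
\[
\E\Big[G\Big(v-\frac{X_i-\Lambda}c\Big)\Big]\le G(v)+L\Lambda F(v)+R_i\le G\Big(v-\frac{L\Lambda}c\Big)+R_i .
\]
So $V=Y_i+(X_i-(L+1)\Lambda)/c$ satisfies $\E[(V-v)^+]\le\E[(Y_i-v)^+]+R_i/c$ for all $v$.

Choose $\tau$ with $\E[(V-\tau)^+]=R_i/c$, and let $W=\min\{V,\tau\}$. For all $v$,
\[
\E[(W-v)^+]=\big(\E[(V-v)^+]-R_i/c\big)^+\le\E[(Y_i-v)^+].
\]
Given $W$, draw $Y_i'$ with fresh randomness according to Strassen's coupling. Then $Y_i'$ has the law of $Y_i$, and $\E[Y_i'\mid X_i,Y_i]\ge W$. Hence $\psi_i\le X_i-c(W-Y_i)=(L+1)\Lambda+c(V-\tau)^+$, which proves \eqref{eq:excess}.

Since $N\ge6n$, Lemma~\ref{lem:stationary} now gives
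\[
\OPT\le(L+1)\Lambda+\sum_iR_i\le(2L+1)\Lambda+(L/2+1)\mu .
\]
The guarantee $A$ from the proof of Theorem~\ref{thm:main} satisfies $\mu\le A$ and $\Lambda\le3A$. So $\OPT=O(LA)$.
\end{proof}

Finally, suppose that consulting the agent costs $\cdel$, and that the principal may instead search alone. Let $A$ be as in the proof of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:fee}
Suppose that costs are additive and $\cdel\le\alpha\max\{2A,B\}$ for some $\alpha<1/2$. Then there is a $(7+\varepsilon)/(1-2\alpha)$-approximation to the optimal randomized mechanism that inspects at most one alternative.
\end{corollary}

\begin{proof}
Let $A'=\max\{A,B/2\}$. The mechanism of Theorem~\ref{thm:main} or that of Theorem~\ref{thm:det} guarantees $A'-\cdel\ge(1-2\alpha)A'$. Any mechanism, whether or not it delegates, can be run in the costless setting with no loss. So the optimum with the fee is at most $(7+\varepsilon)A'$.
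\end{proof}

This includes the range $\cdel=\alpha B$, $\alpha<1/2$, that \citet{HKMS25} treat for deterministic mechanisms.

\section{Concluding Remarks}

With additive costs and costless delegation, the principal can give up interaction, adaptive search, and all but one inspection at the loss of a constant factor. Giving up randomization can cost her a factor of order $\sqrt n$.

Several questions remain. We do not claim that the factor $7$ is tight, and we do not know whether $\OPT$ has a PTAS. We also do not know whether the logarithm in Theorem~\ref{thm:monotone} is necessary. Our guarantees do not cover all delegation fees. They also rely on the model's assumption that the agent's utilities are independent of the principal's, and it would be interesting to allow correlation within each alternative.

\begin{thebibliography}{99}\small
\bibitem[Abdi et~al.(2026)]{ABHM26} H.~Abdi, K.~Banihashem, M.~Hajiaghayi, and D.~Mittal. Improved downward-closed delegation bounds. arXiv:2611.33095, 2026.
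\bibitem[Alaei(2014)]{Ala14} S.~Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM Journal on Computing}, 43(2), 2014.
\bibitem[Armstrong and Vickers(2010)]{AV10} M.~Armstrong and J.~Vickers. A model of delegated project choice. \emph{Econometrica}, 78(1), 2010.
\bibitem[Bechtel and Dughmi(2020)]{BD20} C.~Bechtel and S.~Dughmi. Delegated stochastic probing. arXiv:2010.14718, 2020.
\bibitem[Ben-Porath et~al.(2014)]{BDL14} E.~Ben-Porath, E.~Dekel, and B.~Lipman. Optimal allocation with costly verification. \emph{American Economic Review}, 104(12), 2014.
\bibitem[Beyhaghi and Cai(2023)]{BC23} H.~Beyhaghi and L.~Cai. Pandora's problem with nonobligatory inspection: Optimal structure and a PTAS. In \emph{STOC}, 2023.
\bibitem[Border and Sobel(1987)]{BS87} K.~Border and J.~Sobel. Samurai accountant: A theory of auditing and plunder. \emph{Review of Economic Studies}, 54(4), 1987.
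\bibitem[Cai et~al.(2016)]{CDW16} Y.~Cai, N.~Devanur, and S.~M. Weinberg. A duality based unified approach to Bayesian mechanism design. In \emph{STOC}, 2016.
\bibitem[Carroll(2017)]{Car17} G.~Carroll. Robustness and separation in multidimensional screening. \emph{Econometrica}, 85(2), 2017.
\bibitem[Chawla et~al.(2010)]{CHMS10} S.~Chawla, J.~Hartline, D.~Malec, and B.~Sivan. Multi-parameter mechanism design and sequential posted pricing. In \emph{STOC}, 2010.
\bibitem[Che et~al.(2013)]{CDK13} Y.-K. Che, W.~Dessein, and N.~Kartik. Pandering to persuade. \emph{American Economic Review}, 103(1), 2013.
\bibitem[Doval(2018)]{Dov18} L.~Doval. Whether or not to open Pandora's box. \emph{Journal of Economic Theory}, 175, 2018.
\bibitem[Fu et~al.(2023)]{FLL23} H.~Fu, J.~Li, and D.~Liu. Pandora box problem with nonobligatory inspection: Hardness and approximation scheme. In \emph{STOC}, 2023.
\bibitem[Glazer and Rubinstein(2004)]{GR04} J.~Glazer and A.~Rubinstein. On optimal rules of persuasion. \emph{Econometrica}, 72(6), 2004.
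\bibitem[Guo and Shmaya(2023)]{GS23} Y.~Guo and E.~Shmaya. Regret-minimizing project choice. arXiv:2309.00214, 2023.
\bibitem[Hajiaghayi et~al.(2025)]{HKMS25} M.~T. Hajiaghayi, P.~Krysta, M.~Mahdavi, and S.~Shin. Delegation with costly inspection. arXiv:2506.07162, 2025.
\bibitem[Holmstr\"om(1980)]{Hol80} B.~Holmstr\"om. On the theory of delegation. Discussion paper, 1980.
\bibitem[Hu and Li(2026)]{HL26} G.~Hu and Y.~Li. Vertical assignment with costly verification. arXiv:2612.01204, 2026.
\bibitem[Hylland and Zeckhauser(1979)]{HZ79} A.~Hylland and R.~Zeckhauser. The efficient allocation of individuals to positions. \emph{Journal of Political Economy}, 87(2), 1979.
\bibitem[Khodabakhsh et~al.(2024)]{KPT24} A.~Khodabakhsh, E.~Pountourakis, and S.~Taggart. Simple delegated choice. In \emph{SODA}, 2024.
\bibitem[Kleinberg and Kleinberg(2018)]{KK18} J.~Kleinberg and R.~Kleinberg. Delegated search approximates efficient search. In \emph{EC}, 2018.
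\bibitem[Samuel-Cahn(1984)]{SC84} E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Annals of Probability}, 12(4), 1984.
\bibitem[Strassen(1965)]{Str65} V.~Strassen. The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics}, 36(2), 1965.
\bibitem[Townsend(1979)]{Tow79} R.~Townsend. Optimal contracts and competitive markets with costly state verification. \emph{Journal of Economic Theory}, 21(2), 1979.
\end{thebibliography}

\appendix
\section{Remaining Proofs}

\subsection{Proof of Proposition~\ref{prop:hard}}\label{app:hard}

\begin{proof}
Write $c=c_i$ and $\rho=\rho_i(\lambda)$. The index is the value of a finite zero-sum game in which one player picks $(z_i,t_i)$ and the other picks $k$. Let $K\in\{0,\dots,m-1\}$ be an optimal mixed strategy of the second player, and let $H(t)=\Pr[K\ge t]$. For an integer $z$, put
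\[
\varphi_z(x)=\max_{t\in\mathbb Z,\ t\le z}\Big(x-\lambda-c\,\frac{z-t}m\Big)H(t).
\]
We claim that
\begin{equation}\label{eq:grid}
\E[\varphi_z(X_i)]\le\rho\qquad\text{for every integer }z.
\end{equation}
Since $H(t)=1$ for $t\le0$, a negative $t$ is never better than $t=0$ when $z\ge0$. So for $0\le z\le m$, the maximizing choices of $t$ form an offer, and \eqref{eq:grid} follows from the optimality of $K$. For $z<0$ we have $\varphi_z=\varphi_0$. For $z>m$ we have $\varphi_z\le\varphi_m$, because $H(t)=0$ for $t\ge m$. This proves \eqref{eq:grid}.

Let $S$ be uniform on $[0,N]$ and independent of $K$. Put $Q=m+N$ and $Y_i=(K+S)/Q$. Then $Y_i\in[0,1]$ is atomless. Fix real numbers $w\le v$ and define
\[
t(s)=\lceil Qw-s\rceil,\qquad z(s)=\lceil Qv-s\rceil,\qquad d=Q(v-w).
\]
Then $F(w)=\E[H(t(S))]$.

The function $z(s)-t(s)$ is nonnegative and has period $1$, and its integral over a period is $d$. The function $t(s)$ is constant on consecutive intervals of length $1$. The interval $[0,N]$ consists of whole intervals of this kind, together with end pieces that make up at most one period. Bounding $H$ by $1$ on the end pieces gives
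\[
\E\big[(z(S)-t(S))\,H(t(S))\big]\le d\,F(w)+d/N .
\]
Put $\Delta=c(v-w)$. As $m=N^2$, we have $cd/m=\Delta(1+1/N)$. Using $t(S)$ in the maximum that defines $\varphi_{z(S)}(x)$,
\begin{align*}
\E[\varphi_{z(S)}(x)]&\ge(x-\lambda)F(w)-\Delta\Big(1+\frac1N\Big)\Big(F(w)+\frac1N\Big)\\
&\ge(x-\lambda-\Delta)F(w)-\frac{3\Delta}N .
\end{align*}

In the supremum defining $h_v(x)$ we may restrict to $\Delta\le x$. Indeed, if $\Delta>x$, then
\[
(x-\lambda-\Delta)F(w)\le-\lambda F(w)\le(x-\lambda)F(v),
\]
and the right side is the value at $w=v$. Since $z(S)$ does not depend on $w$, it follows that $h_v(x)\le\E[\varphi_{z(S)}(x)]+3x/N$. Since $z(S)$ does not depend on $x$ either, averaging over $x\sim X_i$ and applying \eqref{eq:grid} gives $\E[h_v(X_i)]\le\rho+3\mu_i/N$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:example}}\label{app:example}

\begin{proof}
Here $B=0$ and $\mu=1/n$, so Theorem~\ref{thm:det} gives $\DET=1/n$. Apply Lemma~\ref{lem:norm} with $\ell=\lfloor c\rfloor=k-1$. Its first term vanishes because $c/\ell\ge1$, so $\OPT\le2n^{1/k}/n$.

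For the lower bound, take
\[
m=k,\qquad b=n^{1/k},\qquad\gamma=1-\frac ck>0,\qquad\lambda=\frac{\gamma b}{4n}\le\frac\gamma2 .
\]
Let $P_0=0$, and let $P_j=b^j/n$ for $1\le j\le k$, so that $P_k=1$. Consider the offer with $\Pr[z_i\le j]=P_j$, $t_i(0)=z_i$, and $t_i(1)=z_i-1$. Its profit is $\gamma$ when $X_i=1$ and $0$ otherwise. For $0\le j\le k-1$ we have $P_j\le P_{j+1}/b$ and $P_{j+1}\ge b/n$. Therefore
\[
\E\big[(g_i-\lambda)\one\{t_i(X_i)\le j\}\big]
=\frac{\gamma-\lambda}n\,P_{j+1}-\Big(1-\frac1n\Big)\lambda P_j
\ \ge\ \Big(\frac\gamma{2n}-\frac\gamma{4n}\Big)P_{j+1}\ \ge\ \frac\lambda n .
\]
Thus $\sum_i\rho_i(\lambda)\ge\lambda$, and Lemma~\ref{lem:mechanism} gives $\OPT\ge\lambda/2=\gamma\,n^{1/k}/(8n)$.
\end{proof}

\end{document}
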